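\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bl}{\bullet}

\title{A short proof that it is $F_n$ all the way down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golan proved that, for every $n\ge2$, the Higman--Thompson group $F_n$ is the first term of an infinite descending chain of copies of $F_n$ with trivial intersection, in which each term has infinite index in the previous one and has no proper overgroups in $F_n$ except its predecessors. We give a short proof which assumes nothing about $F_n$ beyond its description by tree diagrams. The main idea is that the overgroups are controlled by the parity of one slope at one point. Transducers, Stallings $2$-cores and generation theorems are not used, and all $n\ge2$ are treated together.
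\end{abstract}

\section{Introduction}
\label{sec:intro}

For $n\ge2$, the Higman--Thompson group $F_n$ consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ whose finitely many breakpoints lie in $\Z[\frac1n]$ and whose slopes are powers of $n$ \cite{Brown}. For $n=2$ it is Thompson's group $F$; see \cite{CFP}.

The first maximal subgroups of infinite index found in $F$ were the point stabilizers, studied by Savchuk \cite{Savchuk}. Golan and M.~Sapir \cite{GS} gave an example with no fixed point in $(0,1)$, isomorphic to $F_3$. More examples were found by Golan \cite{Generation,Maximal} and by Aiello and Nagnibeda \cite{AN}, and Golan and E.~Sapir \cite{GES} embedded $F_{2n-1}$ as a maximal subgroup of $F_n$ for every $n$. Golan then showed that $F_n$ is isomorphic to one of its own maximal subgroups, in the following strong form \cite[Theorem~1.1]{Golan}.

\begin{theorem}[Golan; see Theorem~\ref{thm:final}]
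\label{thm:main}
Let $n\ge2$. There are subgroups
\[
        F_n=H_0>H_1>H_2>\cdots
\]
with the following properties.
\begin{enumerate}
\item Each $H_i$ is isomorphic to $F_n$.
\item If $H_i\le K\le F_n$, then $K=H_j$ for some $j\le i$.
\item Each index $[H_i:H_{i+1}]$ is infinite.
\item The intersection of all the $H_i$ is trivial.
\end{enumerate}
\end{theorem}

The proof in \cite{Golan} starts with the conjugates of $F_n$ by the powers of a homeomorphism given by a transducer. It develops a method for conjugating Stallings $2$-cores by transducers, computes the core of every term of the chain, and classifies the quotients of these cores, first for $n=2$ and then for all $n$. This determines the closed overgroups. Arbitrary overgroups are handled by the generation theorems of \cite{Generation,Maximal,GES}. In this paper we prove Theorem~\ref{thm:main} without any of these steps. We do not reprove the other results of \cite{Golan}.

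Here is an outline. We define a homeomorphism $\psi$ of $[0,1]$ by matching two subdivision rules, and put $S_i=\psi^{-i}F_n\psi^i$. The map $\psi$ fixes $x=\frac{n-1}{n}$, and conjugation by $\psi$ squares right slopes at $x$. So the elements of $S_i$ fixing $x$ have right slopes $n^q$ there, with $q$ ranging over $2^i\Z$. Now let $S_i\le K\le F_n$, and suppose that $K$ is not contained in $S_1$.

First, $K$ has an element fixing $x$ for which $q$ is odd. An odd number generates $\Z$ modulo $2^i$, so $K$ has all the germs of $F_n$ at $x$ (Lemma~\ref{lem:odd}). Second, \emph{any} group of homeomorphisms which contains $S_1$ and has all these germs contains $S_0$ (Proposition~\ref{prop:climb}). Conjugating this statement by powers of $\psi$, we find that $K$ contains $S_{i-1}$, then $S_{i-2}$, and so on up to $F_n$. Thus only the single inclusion $S_1<S_0$ has to be examined in detail.

Two ingredients are taken from \cite{Golan}. Apart from a small change along the right end of the interval, $\psi$ is the homeomorphism $\zeta$ of \cite[Section~7]{Golan}, and our target colouring is the core of its first subgroup. The twisting which makes the intersection trivial is also from that section. What is new is the determination of the overgroups.

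We also use some familiar ideas, with proofs included. Our types form a type system in the spirit of Belk, Bleak, Quick and Skipper \cite{BBQS}. Lemma~\ref{lem:rotations} combines the commutator trick of Higman and Epstein \cite{Higman,Epstein} with Mac Lane's pentagon \cite{MacLane}. The plan of first placing a normal subgroup inside $K$ underlies the generation theorems cited above, in which one-sided slopes also appear; see \cite{Matui} for a related use of it. The small-support argument by which we do so is used for groups acting on the Cantor set by Bleak, Elliott and Hyde \cite{BEH}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and proves two elementary lemmas about $F_n$. Section~\ref{sec:conjugator} constructs $\psi$. Section~\ref{sec:overgroups} finds the overgroups of the groups $S_i$, and Section~\ref{sec:twisting} deduces the main theorem.

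\section{Preliminaries}
\label{sec:prelim}

We fix $n\ge2$ and write $m=n-1$ and $G=F_n$. As in \cite{Golan}, maps are composed from left to right, so $(fg)(y)=g(f(y))$, and $f^g=g^{-1}fg$.

\subsection{Standard intervals and tree diagrams}

A \emph{standard interval} is a subinterval of $[0,1]$ of the form $[a/n^k,(a+1)/n^k]$, with integers $a,k\ge0$. It is \emph{inner} if it contains neither $0$ nor $1$. Cutting a standard interval $I$ into $n$ equal parts gives its \emph{children} $I0,I1,\ldots,Im$, listed from left to right. We iterate this notation, so $I0^k$ shares its left endpoint with $I$, and $Im^k$ shares its right endpoint with $I$.

A \emph{standard partition} is a subdivision of $[0,1]$ into finitely many standard intervals. A \emph{tree diagram} is a pair $(P,Q)$ of standard partitions with equally many intervals. We identify it with the element of $G$ which maps the intervals of $P$ affinely, in order, onto those of $Q$. Every element of $G$ has a tree diagram \cite{Brown,CFP}. Replacing two corresponding intervals by their children is called an \emph{expansion}, and does not change the element. A homeomorphism has the \emph{branch pair} $I\to J$ if it maps the standard interval $I$ affinely and increasingly onto the standard interval $J$. It then has the branch pairs $Id\to Jd$ as well.

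\subsection{Residues, slopes and small supports}

Since $n\equiv1\pmod m$, the rule $\sigma(a/n^k)=a$ defines a homomorphism $\sigma:\Z[\frac1n]\to\Z/m\Z$, the \emph{residue}. Put
\[
        D=\Z[\tfrac1n]\cap(0,1),\qquad D_s=\{y\in D\mid\sigma(y)=s\}.
\]
The length of a standard interval has residue $1$, so the $j$-th interval of a standard partition ends at a point of residue $j$. Hence $G$ preserves each $D_s$. The residue $\sigma(I)$ of a standard interval is that of its left endpoint; thus $\sigma(Id)=\sigma(I)+d$.

For $y\in D$ and $f\in G$ fixing $y$, let
\[
        \theta_y(f)=\bigl(\log_nf'(y^-),\ \log_nf'(y^+)\bigr)\in\Z^2 .
\]
This pair determines $f$ near $y$. For $K\le G$, let $\Theta_y(K)\le\Z^2$ be the image under $\theta_y$ of the stabilizer of $y$ in $K$. For $0\le a<b\le1$, let $G[a,b]$ be the group of elements of $G$ which are the identity outside $[a,b]$.

\begin{lemma}
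\label{lem:basic}
Let $0\le a<b\le1$.
\begin{enumerate}[label=(\roman*)]
\item If $I,J\subset(a,b)$ are standard intervals of equal residue, then some element of $G[a,b]$ has the branch pair $I\to J$. In particular, $G[a,b]$ is transitive on each $D_s\cap(a,b)$.
\item $\Theta_y(G)=\Z^2$ for every $y\in D$.
\item For every $\varepsilon>0$, the group $G[a,b]$ is generated by the groups $G[c,d]$ with $[c,d]\subseteq[a,b]$ and $d-c<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may shrink $[a,b]$ so that $a,b\in D$. Cut the gap between $a$ and $I$, and the gap between $a$ and $J$, into standard intervals. The lengths of the two gaps have the same residue, so the numbers of pieces agree modulo $m$. Replacing a piece by its children adds $m$ pieces, so the numbers can be made equal. Do the same on the right, and match the pieces in order.

(ii) Let $I$ be an inner standard interval with left endpoint $y$. Take an element with the branch pair $I0\to I$ and replace it by the identity on $[0,y]$. This gives the value $(0,1)$. The value $(1,0)$ is obtained symmetrically.

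(iii) Let $a'<b'$ trisect $[a,b]$. By iteration, it suffices to show that $G[a,b']$ and $G[a',b]$ generate $G[a,b]$. Let $f\in G[a,b]$ and pick $y\in D\cap(a',b')$. One of the intervals $(a,b')$, $(a',b)$ contains both $y$ and $f(y)$. By (i), some $h$ in one of the two subgroups sends $f(y)$ to $y$. Then $fh$ fixes $y$, so $fh\in G[a,y]\,G[y,b]$.
\end{proof}

\subsection{Rotations and normal subgroups}

A standard interval is \emph{special} if it is inner and has residue $0$. Every inner standard interval has a special child. If $I$ is special, its special children are exactly $I0$ and $Im$. When $n=2$, all inner standard intervals are special.

Let $I$ be special. Subdivide $I$ into its children. Let $R(I)$ be the partition obtained by then subdividing $Im$ into its children, and let $L(I)$ be the one obtained by subdividing $I0$ instead. The \emph{rotation} $\rho_I\in G$ is the identity outside $I$ and maps the intervals of $R(I)$ affinely onto those of $L(I)$. If $g$ has the branch pair $I\to J$, then $\rho_I^g=\rho_J$.

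\begin{lemma}
\label{lem:rotations}
A nontrivial normal subgroup $N$ of $G$ contains every rotation.
\end{lemma}

\begin{proof}
We first check the pentagon relation
\begin{equation}
\label{eq:pentagon}
        \rho_I^2=\rho_{Im}\,\rho_I\,\rho_{I0}.
\end{equation}
Encode partitions of $I$ by bracketings. The symbol $\bl$ means no subdivision, and $(\alpha\beta)$ means passing to the children and then subdividing the first according to $\alpha$ and the last according to $\beta$. The map $\rho_I$ has the branch pairs $I0\to I00$, $Im0\to I0m$ and $Imm\to Im$. So it carries $(\alpha(\beta\gamma))$ to $((\alpha\beta)\gamma)$, affinely on each piece. The two sides of \eqref{eq:pentagon} therefore act as
\begin{gather*}
(\bl(\bl(\bl\bl)))\to((\bl\bl)(\bl\bl))\to(((\bl\bl)\bl)\bl),\\
(\bl(\bl(\bl\bl)))\to(\bl((\bl\bl)\bl))\to((\bl(\bl\bl))\bl)\to(((\bl\bl)\bl)\bl),
\end{gather*}
and they coincide.

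Now choose $1\ne f\in N$ and an interval $[a,b]$ disjoint from its image under $f$. For $u,v\in G[a,b]$, the element $w=u\,(u^{-1})^f$ lies in $N$, and its second factor commutes with $u$ and $v$. Hence $[u,v]=[w,v]\in N$, so the image of $G[a,b]$ in $G/N$ is abelian. Take a special $I\subset(a,b)$. By Lemma~\ref{lem:basic}(i), the rotations $\rho_{I0}$, $\rho_I$, $\rho_{Im}$ are conjugate in $G[a,b]$, so they are equal modulo $N$. Then \eqref{eq:pentagon} gives $\rho_I\in N$. Finally, all rotations are conjugate in $G$, again by Lemma~\ref{lem:basic}(i).
\end{proof}

\section{A conjugator which squares a slope}
\label{sec:conjugator}

In this section we construct $\psi$ and prove three facts about $G^\psi$: which elements it contains, what its images in the quotients of $G$ are, and which slopes it has.

\subsection{Two colourings}

We colour the special intervals with $A$, $B$, $C$ in two ways, called the \emph{source} and \emph{target} colourings. In both, a special interval whose parent is not special has colour $C$. If $I$ is special, the colours of $I0$ and $Im$ are given by the following tables.
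\[
\begin{array}{c|cc}
\text{source}&I0&Im\\ \hline
A&A&B\\
B&A&C\\
C&A&C
\end{array}
\qquad\qquad
\begin{array}{c|cc}
\text{target}&I0&Im\\ \hline
A&B&C\\
B&A&A\\
C&A&C
\end{array}
\]
The \emph{source type} and \emph{target type} of a special interval are its two colours. For any other standard interval $I$, both types are defined to be the pair $(\sigma(I),\,I\cap\{0,1\})$. In either colouring, the type of an interval determines the types of its children. If $I\to J$ is a branch pair of an element of $G$, then either $I$ and $J$ are both special, or neither is and they have the same type.

In either colouring, we \emph{split} an interval of type other than $B$ by passing to its children and then replacing the child of colour $B$, if there is one, by its own children. Thus an interval $I$ of colour $A$ has source splitting $R(I)$ or target splitting $L(I)$, according to the colouring. An interval of any other type is split into its children.

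The tables are arranged so that \emph{a given type produces the same sequence of types in both splittings, and $B$ does not occur in it}. This is immediate for types other than $A$. For $A$, let $Y$ be the sequence of types of the $m-1$ middle children of a special interval. The two splittings give
\[
        A\,Y\,\underbrace{A\,Y\,C}_{B}
        \qquad\text{and}\qquad
        \underbrace{A\,Y\,A}_{B}\,Y\,C .
\]

A splitting skips over no interval except one of colour $B$. Hence, in either colouring, a standard partition without intervals of colour $B$ can be obtained from $\{[0,1]\}$ by splitting one interval at a time.

\subsection{The homeomorphism}

Start with $P_0=Q_0=\{[0,1]\}$. Obtain $P_{k+1}$ from $P_k$ by the source splitting of all its intervals, and $Q_{k+1}$ from $Q_k$ by the target splitting of all its intervals. By induction, the sequence of source types of $P_k$ equals the sequence of target types of $Q_k$. All these intervals have length at most $n^{-k}$. Matching their endpoints in order, for all $k$, therefore gives an increasing bijection between two dense subsets of $[0,1]$. It extends to a homeomorphism $\psi$ of $[0,1]$ with $\psi(P_k)=Q_k$. Put
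\[
        x=m/n\in D_0 .
\]

\begin{lemma}
\label{lem:psi}
The homeomorphism $\psi$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The map $I\mapsto\psi(I)$ is a bijection from the standard intervals of source type other than $B$ to those of target type other than $B$. The target type of $\psi(I)$ is the source type of $I$, and $\psi$ carries the source splitting of $I$ to the target splitting of $\psi(I)$.
\item $\psi(x)=x$, and $\psi(D_s)=D_s$ for every $s$.
\item If $f\in G$ has a branch pair $I\to J$, where $I$ and $J$ have the same source type, different from $B$, then $f^\psi$ has the branch pair $\psi(I)\to\psi(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two families in (i) consist of the intervals which occur in some $P_k$ and in some $Q_k$, respectively. So (i) holds by construction.

Every point of $D$ is the left endpoint of an interval in each family, and the type determines the residue. Thus $\psi(D_s)=D_s$. Also, $x$ is a subdivision point of $P_1=Q_1$, so it is fixed.

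In (iii), $f$ carries the $k$-fold source splitting of $I$ to that of $J$. By (i), $f^\psi$ carries the $k$-fold target splitting of $\psi(I)$ to that of $\psi(J)$. So does the increasing affine map $\psi(I)\to\psi(J)$. The two maps agree on a dense subset of $\psi(I)$, hence on all of it.
\end{proof}

\subsection{The conjugate subgroup}

Put $H=G^\psi$. We say that a tree diagram \emph{preserves} source (or target) types if its corresponding intervals have equal source (or target) types. This property survives expansions. Since a child of an interval of colour $B$ never has colour $B$, such a diagram can be expanded to one \emph{without $B$}, that is, with no interval of colour $B$ in the relevant colouring.

\begin{lemma}
\label{lem:H}
The group $H$ consists of the elements of $G$ which have a tree diagram preserving target types. Any two inner standard intervals of the same target type form a branch pair of an element of $H$.
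\end{lemma}

\begin{proof}
Let $f\in G$ have a branch pair $I\to J$. We claim that corresponding grandchildren of $I$ and $J$ have equal source types. Only the case of special intervals needs checking. Then $Id$ and $Jd$ have equal source types for $d<m$. The intervals $Im$ and $Jm$ have colours in $\{B,C\}$, and the rows of $B$ and $C$ in the source table are equal. This proves the claim.

Hence $f$ has a diagram $(P,Q)$ which preserves source types and is without $B$. By Lemma~\ref{lem:psi},
\begin{equation}
\label{eq:conjugate}
        f^\psi=(\psi(P),\psi(Q)),
\end{equation}
and this is a tree diagram preserving target types. Conversely, by Lemma~\ref{lem:psi}(i), every diagram which preserves target types and is without $B$ arises in this way. This proves the first assertion.

For types other than $B$, the second assertion follows from Lemma~\ref{lem:basic}(i) and Lemma~\ref{lem:psi}(i),(iii). Two intervals of target colour $B$ are the first children of two intervals of target colour $A$, so it holds for $B$ as well.
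\end{proof}

\begin{lemma}
\label{lem:dense}
If $N$ is a nontrivial normal subgroup of $G$, then $HN=G$.
\end{lemma}

\begin{proof}
For a standard partition $P$ without intervals of source colour $B$, let $\psi_P=(P,\psi(P))\in G$. Suppose that $P'$ is obtained by the source splitting of one interval $I\in P$. If $I$ has source colour $A$, then $\psi_{P'}=\rho_I\psi_P$. Otherwise $\psi_{P'}=\psi_P$. So every $\psi_P$ is a product of rotations, and lies in $N$ by Lemma~\ref{lem:rotations}. For $f\in G$, equation \eqref{eq:conjugate} gives $f^\psi=\psi_P^{-1}f\psi_Q$. Hence $f\in f^\psi N$.
\end{proof}

\begin{lemma}
\label{lem:slopes}
Let $f\in G$ fix $y\in D$, and let $\theta_y(f)=(p,q)$. Then
\[
        \theta_{\psi(y)}(f^\psi)=
        \begin{cases}
        (p,2q),& y\in D_0,\\
        (p,q),& y\notin D_0.
        \end{cases}
\]
\end{lemma}

\begin{proof}
Let $I$ and $J$ be sufficiently short standard intervals, with left endpoint $y$ and right endpoint $y$ respectively. We apply Lemma~\ref{lem:psi}(i) repeatedly. If $y\in D_0$, all the intervals $I0^k$ have source colour $A$, so $\psi(I0^k)=\psi(I)0^{2k}$. Otherwise none of them is special, and $\psi(I0^k)=\psi(I)0^k$. The intervals $Jm^k$ are either all of source colour $C$ or all non-special, so $\psi(Jm^k)=\psi(J)m^k$.

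For large $k$, the element $f$ maps $Jm^{k+p}$ onto $Jm^k$ and $I0^{k+q}$ onto $I0^k$. Applying $\psi$ and comparing lengths gives the two slopes of $f^\psi\in G$.
\end{proof}

\section{The chain and its overgroups}
\label{sec:overgroups}

In this section we determine the subgroups of $G$ which contain one of the groups
\[
        S_i=G^{\psi^i}\qquad(i\ge0).
\]
Here $S_0=G$, $S_1=H$, and $S_{i+1}=H^{\psi^i}\le S_i$. By Lemmas~\ref{lem:basic}(i) and~\ref{lem:psi}(ii), each $S_i$ is transitive on each $D_s$. Lemmas~\ref{lem:basic}(ii) and~\ref{lem:slopes} give
\begin{equation}
\label{eq:slopegroups}
        \Theta_x(S_i)=\Z\times2^i\Z,
        \qquad
        \Theta_y(H)=\Z^2\quad(y\in D\setminus D_0).
\end{equation}
In particular, the chain is strictly descending.

From now on, colours and types refer to the target colouring. By its table, the sufficiently short standard intervals with left endpoint $x$ are coloured alternately $A$ and $B$.

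\subsection{Finding an odd slope}

\begin{lemma}
\label{lem:odd}
Let $i\ge1$ and $S_i\le K\le G$. If $K$ is not contained in $H$, then $\Theta_x(K)=\Z^2$.
\end{lemma}

\begin{proof}
Let $g\in K\setminus H$. By Lemma~\ref{lem:H}, $g$ has a branch pair $I\to J$ of intervals of different types. These are special intervals of different colours. Passing to last children changes the pair of colours $\{B,C\}$ into $\{A,C\}$, and passing to first children changes $\{A,C\}$ into $\{A,B\}$. So we may assume that the colours are $A$ and $B$, in some order. The same is then true of $I0^k$ and $J0^k$ for every $k$.

Choose $h_1,h_2\in S_i$ such that $h_1$ sends $x$ to the left endpoint of $I$, and $h_2$ sends the left endpoint of $J$ to $x$. They lie in $H$, so by Lemma~\ref{lem:H} they map sufficiently short standard intervals onto standard intervals of the same type. Thus $h_1gh_2\in K$ fixes $x$ and changes the colour of every sufficiently short standard interval with left endpoint $x$. As these colours alternate, the second coordinate of $\theta_x(h_1gh_2)$ is odd. This vector generates $\Z^2$ together with $\Theta_x(S_i)=\Z\times2^i\Z$.
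\end{proof}

\subsection{Climbing one step}

In the next proposition, $K$ is not required to lie in $G$. This is what allows us to use it at every level of the chain.

\begin{proposition}
\label{prop:climb}
Let $K$ be a group of increasing homeomorphisms of $[0,1]$ which contains $H$. Suppose that every element of $G$ fixing $x$ agrees near $x$ with an element of $K$. Then $K$ contains $G$.
\end{proposition}

\begin{proof}
\emph{Step 1: any two inner standard intervals of equal residue form a branch pair of an element of $K$.}
Write $I\sim J$ if some element of $K$ has the branch pair $I\to J$. This is an equivalence relation, and by Lemma~\ref{lem:H} inner intervals of the same type are equivalent. It remains to connect the three colours. Apply the hypothesis to an element $f$ with $\theta_x(f)=(0,1)$. We get $I0\sim I$ for a short interval $I$ of colour $A$ with left endpoint $x$, and hence also $I0m\sim Im$. The colours of these two pairs are $(B,A)$ and $(A,C)$.

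\smallskip
\emph{Step 2: near any $y\in(0,1)$, every $g\in G$ agrees with an element of $K$.}
If $y\notin D$, then $g$ has a branch pair $I\to J$ of inner intervals with $y$ in the interior of $I$, and Step~1 applies. Let $y\in D_s$. Since $H\le K$ is transitive on $D_s$, we may multiply $g$ on both sides by elements of $H$ and assume that $g(y)=y$, and also that $y=x$ if $s=0$. For $s=0$ the claim is now the hypothesis. For $s\ne0$ it follows from \eqref{eq:slopegroups}.

\smallskip
\emph{Step 3: $K$ contains a nontrivial normal subgroup of $G$.}
Let $M=G[\frac13,\frac23]^\psi\le H$. This group is nontrivial and is supported in the compact interval $E=\psi([\frac13,\frac23])\subset(0,1)$. Fix $g\in G$. By Step~2 and compactness, there is $\delta>0$ such that, on each subinterval of $E$ of length less than $\delta$, the element $g$ agrees with some element of $K$. By Lemma~\ref{lem:basic}(iii) and the uniform continuity of $\psi$, the group $M$ is generated by elements supported in such subintervals. Let $h$ be one of these generators, and let $\kappa\in K$ agree with $g$ on an interval supporting $h$. Then $h^g=h^\kappa\in K$. Hence $M^g\le K$ for every $g\in G$, so $K$ contains the normal closure $N$ of $M$ in $G$.

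\smallskip
By Lemma~\ref{lem:dense}, $G=HN\le K$.
\end{proof}

\begin{theorem}
\label{thm:overgroups}
If $S_i\le K\le G$, then $K=S_j$ for some $j\le i$.
\end{theorem}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Let $i\ge1$. If $K\le H$, then $S_{i-1}\le K^{\psi^{-1}}\le G$, and the induction hypothesis gives the result.

Suppose that $K$ is not contained in $H$. By Lemma~\ref{lem:odd}, every element of $G$ fixing $x$ agrees near $x$ with an element of $K$. We claim that $S_{j+1}\le K$ implies $S_j\le K$. Indeed, $K'=K^{\psi^{-j}}$ then contains $H$. If $f\in G$ fixes $x$, then $f^{\psi^j}$ lies in $G$ and fixes $x$, so it agrees near $x$ with an element of $K$. Since $\psi$ fixes $x$, it follows that $f$ agrees near $x$ with an element of $K'$. Proposition~\ref{prop:climb} gives $G\le K'$, that is, $S_j\le K$. Applying the claim for $j=i-1,\ldots,0$, we get $K=G$.
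\end{proof}

\section{Twisting the chain}
\label{sec:twisting}

In this section we make the intersection trivial by the twisting argument of \cite[Section~7]{Golan}. It rests on the following consequence of Lemma~\ref{lem:dense}.

\begin{corollary}
\label{cor:corefree}
For every $i\ge0$ we have $\bigcap_{t\in S_i}S_{i+1}^t=\{1\}$. In particular, $S_{i+1}$ has infinite index in $S_i$.
\end{corollary}

\begin{proof}
Conjugating by $\psi^{-i}$, we may assume that $i=0$. The intersection is then a normal subgroup $N$ of $G$ contained in $H$. Since $HN=H\ne G$, Lemma~\ref{lem:dense} shows that $N$ is trivial. So the infinite group $G$ acts faithfully on the cosets of $H$, and there must be infinitely many of them.
\end{proof}

\begin{theorem}
\label{thm:final}
There are elements $c_i\in F_n$ such that the groups $H_i=S_i^{c_i}$, $i\ge0$, form a chain with all the properties in Theorem~\ref{thm:main}.
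\end{theorem}

\begin{proof}
List the nontrivial elements of the countable group $G$ as $g_0,g_1,\ldots$, and put $c_0=1$. Given $c_i$, use Corollary~\ref{cor:corefree} to choose $t_i\in S_i$ with
\[
        c_ig_ic_i^{-1}\notin S_{i+1}^{t_i},
\]
and put $c_{i+1}=t_ic_i$. Then $g_i\notin H_{i+1}$ for every $i$, which proves (4).

For $j\le i$ we have $t_i\in S_j$, so $S_j^{c_{i+1}}=S_j^{c_i}$. By induction, $H_j=S_j^{c_i}$ whenever $j\le i$. Thus conjugation by $c_i$ is an automorphism of $G$ carrying the chain $S_0>\cdots>S_i$ onto $H_0>\cdots>H_i$. Properties (1), (2) and (3) now follow from the definition of $S_i$, Theorem~\ref{thm:overgroups} and Corollary~\ref{cor:corefree}, respectively.
\end{proof}

\end{document}
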